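# Sharp bounds on the resonant source of electroweak baryogenesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonant mixing of nearly degenerate particles is a leading way for electroweak baryogenesis (EWBG) to evade limits on electric dipole moments. We bound its CP-violating source to all orders in the Higgs background. For fermions in a thermal bath, we show that the source is limited by the friction on the bubble wall, at any wall thickness and velocity. In the resonant regime, we find that the resummed kinetic equations in current use omit a term as large as their source. For the corrected equations, with any number of flavors and with charge-conserving collisions included, we prove a bound whose constant is optimal. For the standard wall profile and a small phase, the resummed source never exceeds the peak of the lowest-order result. At strong mixing it is parametrically smaller.

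## 1. Introduction

Electroweak baryogenesis creates the baryon asymmetry at the bubble walls of a first-order electroweak phase transition [1]. A moving wall separates particles from antiparticles, the resulting charge diffuses into the symmetric phase, and sphalerons convert some of it into baryons (see Refs. [2, 3] for reviews). Searches for electric dipole moments (EDMs) constrain the CP-violating phases that drive the first step. To test the mechanism, one must therefore know how much charge a given phase can produce.

Early calculations treated the Higgs vacuum expectation value (VEV) as a perturbation. In this VEV insertion approximation (VIA), the source is resonantly enhanced when two mixing species are nearly degenerate [4, 5]. Partial resummations gave smaller results [6, 7]. The authors of Refs. [8, 9] then derived VEV-resummed (VR) kinetic equations for two scalars and recovered a large resonance. On this basis, the review of Ref. [2] judged resonant EWBG to be viable, leaving fermions as an open problem.

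Later work has pointed in opposite directions. The VIA was criticized in Refs. [10, 11], while the authors of Ref. [12] solved the VR equations in a realistic model and found an asymmetry up to four times the VIA value. Most recently, Ref. [13] resummed the local mass matrix through second order in gradients, and Ref. [14] derived Boltzmann equations with self-energies but without flavor coherence. None of these works limits the size of the fully resummed source.

Here we derive such limits. Our results are as follows:

- (a) For fermions in a thermal bath, the source obeys the friction bound of Eq. (7). No expansion in VEVs, gradients, widths or wall velocity is made.
- (b) The VR equations of Refs. [9, 12] do not preserve equilibrium at a static wall. Restoring the missing term replaces the particle velocity in their source by the wall velocity.
- (c) The corrected equations obey the sharp bound of Eq. (17). For two flavors it gives the explicit ceilings of Eqs. (21) and (23).
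- (d) When the flavors have equal transport rates, the baryon density itself is bounded by Eq. (24).

Several of our tools are borrowed. We describe the bath by a scattering matrix, as in Ref. [15], and view the wall as a quantum pump [16]. Inequalities between pumping and dissipation are known in mesoscopic physics [17, 18], and the positivity identity of Eq. (13) is due to Lindblad [19]. To our knowledge, the bounds derived below are new.

Section 2 treats the source in a fixed thermal bath. In Section 3 we turn to the resonant regime, where the collision term can be kept in full. Section 4 applies the result to the baryon density, and Section 5 contains our conclusions.

## 2. The source in a thermal bath

We work in the rest frame of a planar wall, with the symmetric phase at $z>0$ and plasma velocity $u^\mu=\gamma_w(1,0,0,-v_w)$. A prime on a function denotes $\partial_z$. In this section the self-energies are those of a uniform equilibrium bath, as in Refs. [5, 11, 13], but their momentum dependence is arbitrary.

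### 2.1. Exact solution

At fixed $\omega$ and $\mathbf k_\perp$, the Green's functions are operators in $z$, spin and flavor. We write $p=-i\partial_z$ and $\int_*=\int d\omega\,d^2k_\perp/(2\pi)^3$. For fermions, after absorbing a factor $\gamma^0$, the stationary solution of the Schwinger-Dyson equations is

$$
G^R=\big[\Omega-V(z)+\tfrac i2\Gamma\big]^{-1},\qquad G^A=G^{R\dagger},\qquad G^<=G^R\,n\Gamma\,G^A. \tag{1}
$$

Here $V$ is the Hermitian mass matrix and $\Omega(p)$ contains the kinetic term and thermal masses. The absorptive self-energy is $\Gamma(p)\ge0$, and $n=n_F(\epsilon)$ with $\epsilon=\gamma_w(\omega+v_wp)$. We follow a charge $Q$, such as chirality, that commutes with $\Omega$ and $\Gamma$ and has eigenvalues in $[-1,1]$.

Since $n$ commutes with $\Omega$ and $\Gamma$,

$$
G^<=i(G^Rn-nG^A)+\delta G,\qquad \delta G=iG^R[n,V]G^A. \tag{2}
$$

The rate at which charge passes to the bath is given by the collision term,

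$$
\tfrac12\{\Gamma,G^<\}-i(G^Rn\Gamma-n\Gamma G^A)=\tfrac12\{\Gamma,\delta G\}+\tfrac i2[\Gamma,\,G^Rn+nG^A].
$$

When traced with $Q$ at coincident points, the last commutator is a total $z$-derivative and belongs to the current. The source is therefore

$$
S(z)=\int_*\tfrac12\,{\rm tr}\,\langle z|Q\{\Gamma,\delta G\}|z\rangle. \tag{3}
$$

At $v_w=0$ we have $[n,V]=0$, so $S(z)$ vanishes at every point.

References [11, 13] find that the mixing and collision terms cancel at first order in gradients. This does not make $S$ vanish. The cancellation says that the charge made by mixing is passed locally to the bath. That charge then drives the chemical potentials in the transport equations, and it is what Eq. (3) measures.

Now define $U=1-i\Gamma^{1/2}G^R\Gamma^{1/2}$. The identity $i(G^R-G^A)=G^R\Gamma G^A=G^A\Gamma G^R$ shows that $U$ is unitary and that $G^R\Gamma^{1/2}U^\dagger=G^A\Gamma^{1/2}$. Using also $[G^R,n]=-G^R[n,V]G^R$, we obtain $\Gamma^{1/2}\delta G\,\Gamma^{1/2}=[U,n]U^\dagger$. The total source per unit area is thus

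$$
\mathcal S\equiv\int dz\,S(z)=\int_*{\rm Tr}\big(Q\,[U,n]\,U^\dagger\big). \tag{4}
$$

Every trace in this section contains a factor localized on the wall, and we assume that the momentum integrals converge.

### 2.2. A bound from friction

Let $V_\lambda(z)$, $0\le\lambda\le1$, be a family of walls with the same bulk phases, and let a dot denote $\partial_\lambda$. For a localized Hermitian matrix $X(z)$, define

$$
\mathcal T[X]=\Gamma^{1/2}G^RXG^R\Gamma^{1/2},\qquad
\eta[X]=\frac12\int_*\int\frac{dp_1dp_2}{(2\pi)^2}\,w_{12}\,{\rm tr}\big(\mathcal T_{12}\mathcal T_{12}^\dagger\big). \tag{5}
$$

Here $\mathcal T_{12}=\langle p_1|\mathcal T[X]|p_2\rangle$ and $w_{12}=-(n_1-n_2)/(\epsilon_1-\epsilon_2)\ge0$.

Direct calculation gives $\dot U=-i\mathcal T[\dot V]$ and $[U,p]=\mathcal T[V']$. The second relation implies $[U,n]_{12}=-\gamma_wv_w\,w_{12}\mathcal T[V']_{12}$. Differentiating Eq. (4) produces two terms, which are complex conjugates because $[Q,n]=0$. Hence

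$$
\dot{\mathcal S}=2\,{\rm Re}\!\int_*{\rm Tr}\big(Q[U,n]\dot U^\dagger\big)
=2\gamma_wv_w\,{\rm Im}\!\int_*\!\int\frac{dp_1dp_2}{(2\pi)^2}\,w_{12}\,{\rm tr}\big(Q\,\mathcal T[V']_{12}\,\mathcal T[\dot V]_{12}^\dagger\big). \tag{6}
$$

Suppose that the bath and the wall $V_0$ conserve CP, so that $\mathcal S=0$ at $\lambda=0$. Applying the Cauchy-Schwarz inequality to Eq. (6) and integrating over $\lambda$ yields

$$
\boxed{\;|\mathcal S|\le4\gamma_wv_w\int_0^1d\lambda\,\sqrt{\eta[V_\lambda']\;\eta[\dot V_\lambda]}\;} \tag{7}
$$

For a slow wall, $\eta[X]\to\frac12\int_*(-dn/d\omega)\,{\rm Tr}(XAXA)$ with $A=i(G^R-G^A)$. This is the Kubo formula for a friction coefficient [20]. Thus $v_w\eta[V']$ is the friction pressure that the species exerts on the wall, and $\eta[\dot V]$ is the same coefficient for the CP-violating deformation.

We have not expanded the Dirac equation. Whatever reflection, coherence and the semiclassical force contribute to $\mathcal S$ in this bath is therefore included in Eq. (7). For scalars, $\Gamma$ has the sign of $\epsilon$. The argument then applies at first order in $v_w$, where the propagators are evaluated at $v_w=0$ and particles and antiparticles can be treated separately with $\omega>0$.

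## 3. Resonant CP asymmetries

We now consider nearly degenerate flavors, $M^2=\bar M^2+\delta M^2(z)$, with $\bar M$ constant. Let $E=(\mathbf k^2+\bar M^2)^{1/2}$, $v_z=k_z/E$ and $h=\delta M^2/2E$. As in Ref. [9], we take $h$, the collision rates and the inverse wall thickness $1/L_w$ to be small compared to $T$. Their ratios are arbitrary.

Dirac fermions with mass matrix $\bar M+\delta M$ obey the same equations. Projecting the mass term on positive-energy spinors gives $\delta M^2=\bar M(\delta M+\delta M^\dagger)$, and the traces acquire a sum over spin.

### 3.1. The kinetic equation

The positive-frequency part of the Kadanoff-Baym equation (Eq. (25) of Ref. [9]) reads, in the flavor basis,

$$
v_z\partial_zf-\tfrac12\{h',\partial f/\partial k_z\}+i[h,f]=\mathcal C[f]. \tag{8}
$$

The collision term vanishes on the local equilibrium distribution $f_{\rm eq}=n-\gamma_w\nu h+O(h^2)$. Here $n$ and $\nu=-dn/d\epsilon>0$ are evaluated at $\epsilon=\gamma_w(E+v_wk_z)$. Acting on $f_{\rm eq}$, the first two terms of Eq. (8) give

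$$
-\gamma_wv_z\,\nu h'+\gamma_w(v_z+v_w)\,\nu h'=\gamma_wv_w\,\nu h'. \tag{9}
$$

The anticommutator appears in Ref. [7]. In Eq. (31) of Ref. [9], however, it is replaced by a flavor-averaged force, because the remainder is of second order in the small ratios. The same approximation is used in Ref. [12]. The retained source is the first term of Eq. (9), which is also of second order. The omitted term cancels it at $v_w=0$.

The VR equations therefore have $-v_z$ where $v_w$ should stand. This explains why the source and the diffusion tail in Ref. [12] remain finite as $v_w\to0$, although a static wall leaves the plasma in equilibrium. For $v_w=0.05$ and $|v_z|\simeq0.5$, the VR driving term is ten times too large. It also has the wrong sign for the particles that outrun the wall.

Write $f-f_{\rm eq}=-\gamma_wv_w\nu\Phi$ for particles and $(\bar f-\bar f_{\rm eq})^T=+\gamma_wv_w\nu\Phi$ for antiparticles. Let the label $k$ include both, with $H=+h$ and $H=-h$ respectively. At leading order the corrected equation is

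$$
\mathcal L\Phi\equiv v_z\Phi'+i[H,\Phi]+C\Phi=H'. \tag{10}
$$

As a check, expand Eq. (1) about a quasiparticle pole, $(G^R)^{-1}\simeq-v_z(p-k_z)-h+\frac i2\Gamma$. Then $\delta G=-\gamma_wv_w\nu\,G^Rh'G^A$, and $f-f_{\rm eq}=|v_z|\,\delta G(z,z)$ reproduces Eq. (10) with $C=\frac12\{\Gamma,\cdot\}$.

We allow the more general collision operator

$$
C\Phi(k)=\tfrac12\{\Gamma,\Phi(k)\}+\sum_j\int dq\,W_j(k,q)\Big[\tfrac12\{Y_j^\dagger Y_j,\Phi(k)\}-Y_j^\dagger\Phi(q)Y_j\Big], \tag{11}
$$

with $W_j\ge0$ and all coefficients independent of $z$. The diagonal matrix $\Gamma(k)$ describes the transfer of charge to other species. We assume $\Gamma\ge\Gamma_0>0$, where $\Gamma_0$ may be arbitrarily small. The sum describes collisions that conserve the total charge, and it is responsible for diffusion.

This form includes the collision terms of Ref. [9]. For a coupling matrix $y$, scattering contributes

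$$
\tfrac a2\{yf_qy,1+f_k\}-\tfrac b2\{y(1+f_q)y,f_k\},\qquad a\,n_q(1+n_k)=b\,n_k(1+n_q).
$$

Setting $f=n+n(1+n)\phi$ and linearizing gives $a\,n_q(1+n_k)\,[y\phi_qy-\frac12\{y^2,\phi_k\}]$. Annihilation gives the same structure with $q$ an antiparticle.

### 3.2. A general bound

We define

$$
\langle X\rangle=\sum_\pm\int dz\int\frac{d^3k}{(2\pi)^3}\,\nu\,{\rm tr}\,X,\qquad
\|X\|=\sup_{\Phi=\Phi^\dagger}\frac{\langle X\Phi\rangle}{\langle\Phi\,C\Phi\rangle^{1/2}}. \tag{12}
$$

For symmetric $C$, $\|X\|^2=\langle XC^{-1}X\rangle$. This norm involves only the collision rates and can be found without solving Eq. (10). Charge conservation gives $\langle CX\rangle=\langle\Gamma X\rangle$, and the total charge delivered to the other species is $\mathcal S=-\gamma_wv_w\langle\Gamma Q\Phi\rangle$, with $Q$ real and diagonal.

The proof uses three properties of $\mathcal L$.

1. The inverse $\mathcal L^{-1}$ maps positive matrices to positive matrices. Indeed, iterating in the gain term of Eq. (11) writes it as a sum of maps $X\to BXB^\dagger$ with positive weights.

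2. The first two terms of $\mathcal L$ obey the Leibniz rule. For any matrix function $Z$, expanding Eq. (11) then gives
$$
(\mathcal LZ)^\dagger Z+Z^\dagger\mathcal LZ=\mathcal L(Z^\dagger Z)+Z^\dagger\Gamma Z+\sum_j\int dq\,W_j\,N_j^\dagger N_j, \tag{13}
$$
where $N_j=Z(q)Y_j-Y_jZ(k)$. Together with property 1, this shows that $\mathcal L^{-1}(X^\dagger Z+Z^\dagger X)\ge0$ whenever $\mathcal LZ=X$.

3. The same two terms drop out of $\langle\Phi\mathcal L\Phi\rangle$. For $\mathcal L\Phi=X$ Hermitian and localized, it follows that $\langle\Phi C\Phi\rangle=\langle X\Phi\rangle$, and hence $\langle\Phi C\Phi\rangle^{1/2}\le\|X\|$.

Consider again a family $H_\lambda$ with $\dot H$ localized. Set $\Psi=\mathcal L^{-1}\dot H$ and $F=\dot\Phi-\Psi'$. Differentiate Eq. (10) with respect to $\lambda$, differentiate $\mathcal L\Psi=\dot H$ with respect to $z$, and subtract. This gives

$$
\mathcal LF=i[H',\Psi]-i[\dot H,\Phi]. \tag{14}
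$$

Next, apply property 2 to $Z=a\Phi\pm ia^{-1}\Psi$ for real $a$. The cross terms are exactly $\pm\mathcal LF$, so

$$
-P\le F\le P,\qquad P=\mathcal L^{-1}\big(a^2\{H',\Phi\}+a^{-2}\{\dot H,\Psi\}\big). \tag{15}
$$

Let $O(z,k)$ be a Hermitian weight, and let $g(z,k)$ be a bounded scalar function with $-\mathcal L^\dagger g\le O\le\mathcal L^\dagger g$. Note that $\mathcal L^\dagger g=-v_zg'+C^\dagger g$ does not depend on $H$. The trace of a product of two positive matrices is non-negative. Adding the traces of $(\mathcal L^\dagger g\pm O)(P+F)$ and $(\mathcal L^\dagger g\mp O)(P-F)$ therefore gives $|\langle OF\rangle|\le\langle g\,\mathcal LP\rangle$. By property 3,

$$
\langle g\,\mathcal LP\rangle\le2a^2\|gH'\|\,\|H'\|+2a^{-2}\|g\dot H\|\,\|\dot H\|.
$$

Minimizing over $a$ and integrating $\langle O\Psi'\rangle$ by parts, we arrive at

$$
\big|\partial_\lambda\langle O\Phi\rangle+\langle O'\Psi\rangle\big|\le4\big(\|gH'\|\,\|H'\|\,\|g\dot H\|\,\|\dot H\|\big)^{1/2}. \tag{16}
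$$

Now suppose there is a flavor basis in which $C$ conserves CP and $h$ is real in both bulk phases. For two flavors with diagonal couplings that do not mix in the symmetric phase, a rephasing always achieves this. Choose $h_\lambda={\rm Re}\,h+i\lambda\,{\rm Im}\,h$, so that $\dot H=H_I\equiv\pm i\,{\rm Im}\,h$.

CP acts as $\Phi(k,\pm)\to-\Phi^T(k,\mp)$ and reverses both $\lambda$ and the charge. The asymmetry thus vanishes at $\lambda=0$. Moreover, $H_\lambda$ is a convex combination of $H$ and its CP image, so $\|H_\lambda'\|\le\|H'\|$. Taking $O=\Gamma Q$ and $g=1$ in Eq. (16) and integrating over $\lambda$, we obtain

$$
\boxed{\;|\mathcal S|\le4\gamma_wv_w\,\|H'\|\,\|H_I\|\;} \tag{17}
$$

This holds for any number of flavors, any mixing strength and any wall profile. The right-hand side does not contain the constant mass splittings, so no tuning of the resonance can exceed it.

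### 3.3. The height of the resonance

Consider two flavors with $Q=\sigma_3$, mixing entry $\rho(z)=\delta M^2_{LR}$, and constant splitting $\Delta=h_{LL}-h_{RR}$. To compare with the VIA, take $C=\frac12\{\Gamma,\cdot\}$ and let $\bar\Gamma=(\Gamma_L+\Gamma_R)/2$. Then Eq. (17) becomes

$$
|\mathcal S|\le4\gamma_wv_wK\Big(\int dz\,|\rho'|^2\int dz\,({\rm Im}\,\rho)^2\Big)^{1/2},\qquad K=\int\frac{d^3k}{(2\pi)^3}\frac{\nu}{E^2\bar\Gamma}. \tag{18}
$$

The same formula holds with scattering included, provided that $C$ does not couple diagonal to off-diagonal entries and damps the latter at a rate of at least $\bar\Gamma$.

To see that the bound is sharp, solve Eq. (10) for weak mixing. With $m=\rho/2E$, the particle coherence is $\Phi_{LR}=(v_z\partial_z+\bar\Gamma+i\Delta)^{-1}m'$. The diagonal equations give $\int dz\,{\rm tr}\,\Gamma Q\Phi=-4\int dz\,{\rm Im}(m^*\Phi_{LR})$. Subtracting the same expression with $m\to m^*$ and integrating by parts, we find

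$$
\mathcal S=-2\gamma_wv_w\!\int\!\frac{d^3k}{(2\pi)^3}\frac{\nu}{E^2|v_z|}\int\! dz_1dz_2\,{\rm Im}\rho(z_1)\,{\rm Re}\rho'(z_2)\,e^{-\bar\Gamma|z_{12}|/|v_z|}\cos\frac{\Delta z_{12}}{v_z}+O(\rho^4), \tag{19}
$$

where $z_{12}=z_1-z_2$. For $\bar\Gamma L_w\gg1$ the kernel is local, and

$$
\mathcal S\to\mathcal S_{\rm VIA}=2\gamma_wv_w\int\frac{d^3k}{(2\pi)^3}\frac{\nu}{E^2}\frac{\bar\Gamma}{\bar\Gamma^2+\Delta^2}\int dz\,{\rm Im}(\rho^*\rho'). \tag{20}
$$

This is the near-degenerate form of the resonant source of Refs. [4, 5].

We now take the wall profile of Ref. [9],

$$
\rho=\rho_0\,s\,e^{i\alpha_0(s-1)},\qquad s=\tfrac12\big[1-\tanh(2z/L_w)\big],\qquad s'=-\frac{4}{L_w}s(1-s).
$$

The maximum of $|\mathcal S_{\rm VIA}|$ occurs at $\Delta=0$ and equals $\mathcal S_{\rm peak}=\frac23\gamma_wv_wK\rho_0^2|\alpha_0|$. Changing variables from $z$ to $s$ gives

$$
\int dz\,|\rho'|^2=\frac{2\rho_0^2}{3L_w}\Big(1+\frac{3\alpha_0^2}{10}\Big),\qquad \int dz\,({\rm Im}\,\rho)^2\le\frac{\rho_0^2\alpha_0^2L_w}{24}.
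$$

Therefore, for all $\rho_0$, $\Delta$ and $L_w$ in the kinetic regime,

$$
\boxed{\;|\mathcal S|\le\Big(1+\tfrac{3}{10}\alpha_0^2\Big)^{1/2}\,\mathcal S_{\rm peak}\;} \tag{21}
$$

By Eq. (20), equality is approached for a thick wall at $\Delta=0$ with weak mixing and a small phase. The constant 4 in Eqs. (16) and (17) thus cannot be lowered.

### 3.4. Strong mixing

When the mixing exceeds the damping, a stronger bound applies. Take $C=\Gamma$ with a common constant width, and write $\rho=|\rho|e^{i\theta}$. As in spontaneous baryogenesis [21], we remove the phase by setting $\Phi=e^{i\theta Q/2}\tilde\Phi\,e^{-i\theta Q/2}$.

Let $H_0$ be $H$ with $\rho\to|\rho|$, and let $\tilde{\mathcal L}$ be the operator of Eq. (10) built from $\tilde H=H_0+\frac12v_z\theta'Q$. Then $\tilde{\mathcal L}\tilde\Phi=H_0'+\frac i2\theta'[Q,H_0]$, or equivalently

$$
\tilde{\mathcal L}\big(\tilde\Phi+\tfrac12\theta'Q\big)=\tilde H'+\tfrac12\Gamma\theta'Q.
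$$

It follows that

$$
\langle\Gamma Q\Phi\rangle=\langle\Gamma Q\tilde{\mathcal L}^{-1}\tilde H'\rangle+\tfrac12\langle\Gamma Q\tilde{\mathcal L}^{-1}(\Gamma\theta'Q)\rangle-\tfrac12\langle\Gamma\theta'\rangle.
$$

By property 1 and $\langle\Gamma\tilde{\mathcal L}^{-1}X\rangle=\langle X\rangle$, each of the last two terms is at most $\frac12\langle\Gamma|\theta'|\rangle$ in magnitude. The first is bounded by Eq. (16) along the path $H_0+\frac\lambda2v_z\theta'Q$, which conserves CP at $\lambda=0$. Hence

$$
|\mathcal S|\le\gamma_wv_w\Big[\langle\Gamma|\theta'|\rangle+2\,\|v_z\theta'Q\|\,\|\tilde H'\|\Big]. \tag{22}
$$

Let $\chi=\int d^3k\,\nu/(2\pi)^3$, and let $h_0^2$ and $\bar v^2$ be the $\nu$-weighted averages of $\rho_0^2/4E^2$ and $v_z^2$. For the standard profile,

$$
\langle\Gamma|\theta'|\rangle=4\chi\Gamma|\alpha_0|,\qquad
\|v_z\theta'Q\|^2=\frac{8\chi\bar v^2\alpha_0^2}{3\Gamma L_w},\qquad
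\|\tilde H'\|^2=\frac\chi\Gamma\Big(\frac{8h_0^2}{3L_w}+\frac{32\bar v^2\alpha_0^2}{15L_w^3}\Big).
$$

Dividing by $\mathcal S_{\rm peak}=\frac83\gamma_wv_w\chi h_0^2|\alpha_0|/\Gamma$, we find

$$
\frac{|\mathcal S|}{\mathcal S_{\rm peak}}\le\frac{3\Gamma^2}{2h_0^2}+\frac{2\bar v}{h_0L_w}\Big(1+\frac{4\bar v^2\alpha_0^2}{5h_0^2L_w^2}\Big)^{1/2}. \tag{23}
$$

The source therefore falls parametrically below the VIA peak once $h_0\gg\Gamma$ and $h_0\gg1/L_w$. As an illustration, take $h_0=0.2T$, $\Gamma=0.02T$, $L_w=20/T$, $\bar v=0.5$ and $|\alpha_0|\le1$. The ratio is then below $0.27$ for every mass splitting.

## 4. Testing resonant baryogenesis

The baryon density depends on where the charge goes as well as on how much is made. Suppose that fast reactions relate the left-handed density to the density of $Q$ by $n_L=c\,n_Q$. Let the sphaleron rate constant be $k_{\rm ws}\,o(z)$, with $o$ rising monotonically from 0 to 1 across the wall. Neglecting washout, the baryon number equation [2] integrates to $\gamma_wv_wn_B=-k_{\rm ws}\int dz\,o\,n_L$. This is $n_B=c\,k_{\rm ws}\langle oQ\Phi\rangle$.

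We assume here that all flavors have the same transport rates, so that $C^\dagger$ maps scalar functions to scalar functions. Then $g=(\mathcal L^\dagger)^{-1}o$ is a scalar function independent of $H$. It is the mean time that a unit of charge starting at $(z,k)$ spends in the sphaleron region.

This $g$ satisfies the condition for Eq. (16) with $O=oQ$. Property 1 also gives

$$
|\langle o'Q\Psi\rangle|\le\langle o'\mathcal L^{-1}|H_I|\rangle=\langle g'|H_I|\rangle,
$$

where $|H_I|=(H_I^2)^{1/2}$. Integrating over $\lambda$ as before, we obtain

$$
|n_B|\le|c|\,k_{\rm ws}\Big[4\big(\|gH'\|\,\|H'\|\,\|gH_I\|\,\|H_I\|\big)^{1/2}+\langle g'|H_I|\rangle\Big]. \tag{24}
$$

No diffusion approximation or moment expansion enters this bound.

For an estimate, we may evaluate $g$ in the diffusion approximation for a slow wall, with $o$ a step function and $\Gamma_0\to0$. The equation $Dg''-v_wg'=-o$ gives $g(0)=D/v_w^2$ and $g'\le1/v_w$. For the standard profile with $v_wL_w\ll D$ and constant $\bar\Gamma$,

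$$
|n_B|\lesssim|c|\,k_{\rm ws}\,\chi\,|\alpha_0|\Big[\frac{8Dh_0^2}{3v_w^2\bar\Gamma}\Big(1+\tfrac{3}{10}\alpha_0^2\Big)^{1/2}+\frac{h_0L_w}{v_w}\Big]. \tag{25}
$$

The observed asymmetry then sets a minimum phase that no choice of mass splitting can lower. The limit is conservative, since it takes no credit for the relaxation of charge inside the bubble.

The relaxed EDM constraints reported in Ref. [12] rest on equations that lack the second term of Eq. (9), and they need to be recomputed. We have not done so here. In particular, Eq. (21) compares total sources. A comparison of baryon densities in a specific model also depends on the source profile and the relaxation rates.

## 5. Summary

The resonance in electroweak baryogenesis survives resummation, but its size is limited. For fermions in a thermal bath, the source is bounded by friction coefficients to all orders in VEVs and gradients. In the resonant regime, a consistent kinetic equation has a source proportional to the wall velocity, and its solution obeys a sharp bound with diffusion and relaxation included. For the standard wall and a small phase, the VIA peak is the largest attainable source, and strong mixing keeps the source well below it.

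Some extensions remain open. We have taken the self-energies and collision rates to be uniform across the wall, and have treated reactions with other species as a loss term. The bound on the baryon density also assumes equal transport rates for the mixing flavors. Removing this last assumption would allow Eq. (24) to be applied to Higgsino-gaugino mixing and converted into a lower limit on the electron EDM.

## References

[1] V. A. Kuzmin, V. A. Rubakov and M. E. Shaposhnikov, Phys. Lett. B 155, 36 (1985).

[2] D. E. Morrissey and M. J. Ramsey-Musolf, New J. Phys. 14, 125003 (2012), arXiv:1206.2942.

[3] J. van de Vis, J. de Vries and M. Postma, arXiv:2508.09989.

[4] A. Riotto, Nucl. Phys. B 518, 339 (1998).

[5] C. Lee, V. Cirigliano and M. J. Ramsey-Musolf, Phys. Rev. D 71, 075010 (2005).

[6] M. Carena, J. M. Moreno, M. Quirós, M. Seco and C. E. M. Wagner, Nucl. Phys. B 599, 158 (2001).

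[7] T. Konstandin, T. Prokopec and M. G. Schmidt, Nucl. Phys. B 716, 373 (2005); T. Konstandin, T. Prokopec, M. G. Schmidt and M. Seco, Nucl. Phys. B 738, 1 (2006).

[8] V. Cirigliano, C. Lee, M. J. Ramsey-Musolf and S. Tulin, Phys. Rev. D 81, 103503 (2010).

[9] V. Cirigliano, C. Lee and S. Tulin, Phys. Rev. D 84, 056006 (2011), arXiv:1106.0747.

[10] K. Kainulainen, JCAP 11, 042 (2021).

[11] M. Postma, J. van de Vis and G. White, JHEP 12, 121 (2022).

[12] Y.-Z. Li, M. J. Ramsey-Musolf and J.-H. Yu, arXiv:2404.19197.

[13] K. Ning, arXiv:2611.38991.

[14] M. Endo, Y. Mura and T. Tsuji, arXiv:2607.28321.

[15] C. Caroli, R. Combescot, P. Nozières and D. Saint-James, J. Phys. C 4, 916 (1971).

[16] P. W. Brouwer, Phys. Rev. B 58, R10135 (1998).

[17] J. E. Avron, A. Elgart, G. M. Graf and L. Sadun, Phys. Rev. Lett. 87, 236601 (2001).

[18] I. Esin, É. Lantagne-Hurtubise, F. Nathan and G. Refael, arXiv:2306.17220.

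[19] G. Lindblad, Commun. Math. Phys. 48, 119 (1976).

[20] N. Bode, S. Viola Kusminskiy, R. Egger and F. von Oppen, Phys. Rev. Lett. 107, 036804 (2011).

[21] A. G. Cohen, D. B. Kaplan and A. E. Nelson, Phys. Lett. B 263, 86 (1991).
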